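\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\tr}{\tfrac14{\rm Tr}}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\dt}{\!\cdot\!}
\allowdisplaybreaks

\title{\bf Two photon decays of scalar and tensor quarkonia\\
to all orders in the light quark loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The QCD corrections to $\chi_{Q0}\to2\gamma$ and $\chi_{Q2}\to2\gamma$
($Q=c,b$) are known through two loops. Here their nonsinglet term with the
highest power of the number of light flavors is calculated at every loop order.
For each of the three helicity amplitudes the whole series is generated by a
short combination of Gamma functions. The published one and two loop terms are
reproduced. The series have a renormalon of order $\Lambda/m$, which is
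particularly strong in the tensor to scalar ratio. When the scalar width is
written through the matrix element of $m\bar QQ$, the meson mass and the $\MS$
quark mass, the renormalons of order $\Lambda/m$ and $\Lambda^2/m^2$ both cancel
in this class of terms.
\end{abstract}

\section{Introduction}

Two photon widths probe the charged constituents of scalar mesons. Fajfer,
Horvati\'c, Tadi\'c and \v Zganec \cite{FHTZ} calculated them for $a_0(980)$,
$f_0(980)$, $f_0(1370)$ and $\chi_{c0}$ by folding the lowest order annihilation
graph with a covariant model wave function. Gluons entered only through the
model, and the results depended strongly on the quark masses. Their $\chi_{c0}$
width, $4.6$ keV, agreed with the data of the time. BESIII has since measured
$2.03\pm0.16$ keV \cite{BES}.

For heavy quarks the gluon corrections can be calculated in nonrelativistic QCD
(NRQCD) \cite{BBL}. The one loop corrections to the widths are due to Barbieri
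et al.\ \cite{Barb}. The two loop amplitudes were found by Sang, Feng, Jia and
Liang \cite{Sang}, and fully analytically by Ozcelik \cite{Oz}. The corrections
are large. With equal wave functions they lower
${\cal R}=\Gamma(\chi_{c2}\to2\gamma)/\Gamma(\chi_{c0}\to2\gamma)$ from $4/15$
to about $0.075$ \cite{Sang}, while the measured value is $0.295\pm0.031$
\cite{BES}. Later work has treated the choice of scale \cite{PMC} and the
renormalization of the wave functions \cite{Chung}. We know of no calculation of
these amplitudes beyond two loops.

The closest all order result concerns $S$ waves. Braaten and Chen \cite{BC}
summed chains of quark loops in $J/\psi\to e^+e^-$ and $\eta_c\to2\gamma$, and
showed how the first renormalon cancels against NRQCD matrix elements (see also
\cite{BoC}). We use the same method \cite{BB94,BC} for $P$ waves.

Our main result is Eqs.~(\ref{F00})--(\ref{F20}). It gives the nonsinglet term
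$\alpha_s^{N+1}n_l^N$ of all three helicity amplitudes for every $N$, where
$n_l$ is the number of massless flavors. The terms with $N\ge2$ are new. The
second result is the double cancellation of renormalons in Eq.~(\ref{H}). It
occurs when the scalar width is normalized to a local QCD matrix element. Such a
normalization has been used before at low order, for instance in \cite{LP}.

We do not obtain the complete three loop amplitudes. The method also requires a
heavy quark, so it does not apply to the light scalars of Ref.~\cite{FHTZ}.

\section{Brief description of the method}

Let $m$ be the pole mass and $e_Q$ the charge of the heavy quark. At leading
order in its velocity $v$ the widths are \cite{BBL,Sang}
\begin{equation}
\Gamma_0=\frac{27\alpha^2e_Q^4}{m^4}|R_0'|^2|K_{00}|^2,\qquad
\Gamma_2=\frac{36\alpha^2e_Q^4}{5m^4}|R_2'|^2
\Big(|K_{22}|^2+\frac16|K_{20}|^2\Big).
\end{equation}
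Here $R_J'$ is the $\MS$ NRQCD matrix element, normalized as the derivative of
the radial wave function at the origin. The coefficient $K_{J\lambda}$ belongs
to spin $J$ and total photon helicity $\lambda$. It is the on-shell
$Q\bar Q\to2\gamma$ amplitude, expanded to first order in the relative momentum
before the loop integrations \cite{BS,Sang}. Its tree values are
$K^{(0)}_{00}=K^{(0)}_{22}=1$ and $K^{(0)}_{20}=0$.

We call nonsinglet the graphs in which both photons are attached to the external
quark line. With $a_s=\alpha_s^{(n_l)}(m)/\pi$ in the $\MS$ scheme and
$C_F=4/3$, their terms of highest degree in $n_l$ are written as
\begin{equation}
K=K^{(0)}+C_Fa_s\sum_{N\ge0}d_N\Big(-\frac{n_la_s}{6}\Big)^N+\cdots .
\label{series}
\end{equation}
The $N$th term comes from the one gluon graphs and on-shell counterterms with
$N$ quark loops inserted in the gluon line. These graphs are abelian apart from
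the factor $C_F$, so the $k^\mu k^\nu$ part of the gluon propagator cancels in
their sum.

In $4-2\epsilon$ dimensions each subtracted quark loop gives the factor
\begin{equation}
-\frac{n_la_s}{6}\,\frac1\epsilon
\Big[h(\epsilon)\Big(\frac{m^2}{-k^2}\Big)^{\epsilon}-1\Big],\qquad
h(\epsilon)=1+\frac53\epsilon+O(\epsilon^2).
\label{bubble}
\end{equation}
Let $\frac14C_Fa_sF(\epsilon,u)$ be the one loop correction to $K$, counterterms
included, with the Feynman gauge gluon propagator multiplied by
$(m^2/(-k^2))^u$. All integrals are defined by analytic continuation.

The function $F$ is analytic at $\epsilon=u=0$. Indeed, after Wick rotation the
denominators can vanish only at $k=0$, so poles arise only from $k\to\infty$ and
$k\to0$. The ultraviolet pole at $u+\epsilon=0$ cancels by mass renormalization
and the Ward identity. The infrared pole there is the tree amplitude times an
integral of the squared eikonal current
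$(p_1/p_1\dt k-p_2/p_2\dt k)^2$, which is of second order in the relative
momentum $p_1-p_2$. The Coulomb region $k^0\sim\vec k^{\,2}/m$ gives poles only
at odd values of $2(u+\epsilon)$.

The $N$th power of (\ref{bubble}) produces the $N$th finite difference in $u$,
with step $\epsilon$, of $h^{u/\epsilon}F(\epsilon,u)$, divided by
$\epsilon^N$. Letting $\epsilon\to0$ we obtain
\begin{equation}
d_N=\frac14\,\frac{d^N}{du^N}\Big[e^{5u/3}F(u)\Big]_{u=0},\qquad F(u)=F(0,u).
\label{dN}
\end{equation}
Thus $\frac14e^{5u/3}F(u)$ is the Borel transform of the series, and it can be
calculated in four dimensions.

We now set $m=1$, $p=(1,\vec0)$ and $n=(0,\hat z)$. The quark and antiquark have
momenta $p_{1,2}=p\pm q$, and the photons have $k_{1,2}=p\mp n$. A spin triplet
pair with spin vector $\eta$, where $p\dt q=p\dt\eta=0$, is described by
\begin{equation}
(\s p_1+1)\s\eta(\s p_2-1)=-2\Pi+\s p\,[\s q,\s\eta]+O(q^2),\qquad
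\Pi=(1+\s p)\s\eta+q\dt\eta .
\end{equation}
The states $J=0,2$ are symmetric in $q$ and $\eta$, so only $\Pi$ is needed.

The photon polarizations are taken orthogonal to $p$ and $n$. The amplitude is
then symmetric in them, and it suffices to put both equal to a vector $e$. For
one ordering of the photons the trace $\tr[\cdots\Pi]$ is a combination of
\begin{equation}
S_0=e^2\,n\dt\eta,\quad S_1=(e\dt q)(e\dt\eta),\quad
S_2=e^2(n\dt q)(n\dt\eta),\quad S_3=e^2\,q\dt\eta .
\end{equation}
The other ordering, $n\to-n$, cancels $S_0$ and doubles the rest. We therefore
keep only the coefficients $c=(c_1,c_2,c_3)$ of $S_1,S_2,S_3$. Replacing
$q^i\eta^j$ by $\delta^{ij}$, by a transverse traceless tensor, and by
$\delta^{ij}-3n^in^j$ gives, in the normalization of \cite{Sang},
\begin{equation}
K_{00}=-\tfrac23(c_1-c_2+3c_3),\qquad K_{22}=-c_1,\qquad K_{20}=c_1+2c_2 .
\label{proj}
\end{equation}

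\section{Electromagnetic amplitudes}

The quark between the two photons has momentum $r=n+q$ and propagator
$-(\s r+1)/w$, where $w=1-r^2=2-2n\dt q$. A term $f(w)S_0$ thus contributes
$-2f'(2)$ to $c_2$. With $\langle Y\rangle=\tr[\s e(\s r+1)Y\Pi]$ one finds, to
first order in $q$,
\begin{equation}
\begin{aligned}
\langle\s e\rangle&=2S_1-S_0,&
\langle2(e\dt p_1)\s k_1-w\s e\rangle&=wS_0,\\
\langle e\dt p_1\rangle&=S_1,&
\langle\s e\s k_1\rangle&=2(S_1-S_3-S_0).
\end{aligned}
\label{traces}
\end{equation}
The tree graph is $-\langle\s e\rangle/w$, so $c^{(0)}=(-1,\frac12,0)$. Below,
the common factor $\frac14C_Fa_s$ of the loop graphs is omitted.

Put $D(l)=1-l^2$ and $\int_k=\int d^4k/(i\pi^2)$. For a polynomial $W$,
\begin{multline}
\int_k\frac{W(k)}{(-k^2)^sD(k+P)^\nu}
=\sum_j\frac{\Gamma(s+\nu-2-j)}{\Gamma(s)\Gamma(\nu)\,j!}
\int_0^1dt\,t^{s-1}(1-t)^{\nu-1}\Delta^{2+j-s-\nu}\\
\times\big[(-\tfrac14\Box)^jW\big]_{k=-(1-t)P},\qquad \Delta=(1-t)(1-tP^2).
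\label{feyn}
\end{multline}
Two quark denominators whose momenta differ by a real photon combine, with a
Feynman parameter $y$, into a single $D(k+P)$ with $P^2$ \emph{linear} in $y$.
The $y$ integral is then elementary. This is why a closed form exists. We use
$z=(1-t)y$ and define
\begin{equation}
\Delta_w=(1-t)(1-t+tw),\quad b_j(w)=\int_0^1dt\,t^{u+j}\Delta_w^{-u},\quad
a_j=b_j(0),\quad\rho_j=a_j-b_j .
\end{equation}
Only $\Delta_0=(1-t)^2$ and $\Delta_2=1-t^2$ occur in the end. Every $t$
integral is therefore a rational function of $u$ times one of
\begin{equation}
A=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(1-u)},\quad
B=\frac{\Gamma(1+\frac u2)\Gamma(1-u)}{\Gamma(1-\frac u2)},\quad
C=\frac{\Gamma(\frac{1+u}2)\Gamma(1-u)}{\Gamma(\frac{1-u}2)} .
\label{ABC}
\end{equation}

\paragraph{Self energy.}
Equation (\ref{feyn}) gives
\begin{equation}
\Sigma(r)=\int_k\frac{4-2(\s r+\s k)}{(-k^2)^{1+u}D(k+r)}
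=\Sigma_S+\s r\Sigma_V,\qquad
\Sigma_S=\frac{4b_0}{u},\quad\Sigma_V=-\frac{2b_1}{u}.
\end{equation}
A prime will denote $d/dw$. The on-shell constants are
$\delta m=\Sigma_S+\Sigma_V$ and $\delta Z=\Sigma_V-2(\Sigma_S+\Sigma_V)'$ at
$w=0$, that is,
\begin{equation}
\delta m=\frac{6A}{u(2-u)},\qquad\delta Z=-(1+u)\,\delta m .
\label{dm}
\end{equation}
The external legs contribute $\delta Z\,c^{(0)}$. With
$\sigma=\Sigma_S+\Sigma_V-\delta m$, the correction to the internal propagator
is $(\s r+1)(2\sigma/w^2-\Sigma_V/w)-\sigma/w$. Since $\tr[\s e\s e\Pi]=S_3$,
\begin{equation}
c^{\rm self}=\big(\Sigma_S-\delta m,\;
\Sigma_S'-\Sigma_S-\tfrac12\Sigma_V+\delta m,\;-\tfrac12\sigma\big)_{w=2}.
\label{cself}
\end{equation}

\paragraph{Vertices.}
The correction to the first photon vertex is
\begin{equation}
\Lambda=\int_0^1dt\,t^u\int_0^{1-t}dz
\Big[\frac2u\,\Delta^{-u}\s e-\Delta^{-1-u}W\Big],\qquad
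\Delta=\Delta_0+twz,
\end{equation}
where $W=\gamma^\alpha(\s l-\s k_1+1)\s e(\s l+1)\gamma_\alpha$ and
$l=tp_1+zk_1$. Acting on the quark spinor, with $e\dt k_1=0$ and
$2p_1\dt k_1=w$,
\begin{equation}
W=2(t^2-1)\s e+4t(2-t)\,e\dt p_1
+2t(1-z)\big[2(e\dt p_1)\s k_1-w\s e\big]+2t\,\s e\s k_1 .
\end{equation}
The $z$ integration gives
\begin{equation}
\Lambda=f_0\,\s e+f_1\,e\dt p_1+f_2\big[2(e\dt p_1)\s k_1-w\s e\big]
+f_3\,\s e\s k_1,
\label{vertex}
\end{equation}
\begin{equation}
(f_0,f_1,f_2,f_3)=\frac{2}{uw}\Big(\rho_{-1}-\rho_1+I,\;\;2\rho_1-4\rho_0,\;\;
b_1-a_0+\frac Iw,\;\;-\rho_0\Big),
\end{equation}
with $I=\int_0^1dt\,t^{u-1}(\Delta_w^{1-u}-\Delta_0^{1-u})/(1-u)$. Integrating
the total derivative of $t^u\Delta_w^{1-u}$ shows that
$I=wb_1-\rho_{-1}+\rho_1$. Hence
\begin{equation}
f_0=-\Sigma_V,\qquad f_1=2\sigma/w .
\label{f01}
\end{equation}
The graph equals $-\langle\Lambda\rangle/w$. By charge conjugation the second
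vertex contributes the same $c$. Using (\ref{traces}), the two together give
\begin{equation}
c^{\rm vert}=\Big(2\Sigma_V-\sigma+\frac{2\rho_0}u,\;
-4\Big[\frac{f_0-wf_2+2f_3}{w}\Big]',\;-\frac{2\rho_0}u\Big)_{w=2}.
\label{cvert}
\end{equation}

\paragraph{Box.}
We route $q$ through the gluon. Since
$\gamma_\alpha\Pi\gamma^\alpha=4q\dt\eta-2\s\eta$, the graph is
\begin{equation}
\int_\ell\frac{\tr[X(4q\dt\eta-2\s\eta)]}
{[-(\ell-q)^2]^{1+u}D(\ell-p)D(\ell+n)D(\ell+p)},
\end{equation}
where $X=(\s\ell-\s p+1)\s e(\s\ell+\s n+1)\s e(\s\ell+\s p+1)$. The traces are
\begin{equation}
\begin{aligned}
W_0&=\tr X=4(e\dt\ell)^2+e^2[D(\ell+n)-2],\\
W_1&=\tr[X\s\eta]=(\ell\dt\eta)W_0+(2-\ell^2)[2(e\dt\ell)(e\dt\eta)-S_0].
\end{aligned}
\end{equation}
They are even in $\ell^0$, and $D(\ell+p)+D(\ell-p)=-2\ell^2$. By partial
fractions $D(\ell-p)$ may therefore be replaced by $-\ell^2$. The part linear in
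$q$ becomes
\begin{equation}
4\int_\ell\frac1{D(\ell+p)D(\ell+n)}
\Big[\frac{(q\dt\eta)W_0}{(-\ell^2)^{2+u}}
+\frac{(1+u)(\ell\dt q)W_1}{(-\ell^2)^{3+u}}\Big].
\end{equation}
We apply (\ref{feyn}) with $P=(1-y)p+yn$, and with $P=p$ in the terms where
$D(\ell+n)$ cancels. In terms of
\begin{equation}
T_{i\nu l}=\int_0^1dt\,t^{u+i}\int_0^{1-t}\frac{z^l\,dz}{(\Delta_0+2tz)^{u+\nu}},
\qquad g_j=\int_0^1dt\,t^{u+j}\Delta_0^{-1-u},
\end{equation}
the result is
\begin{equation}
\begin{aligned}
c_1^{\rm box}&=\frac{8[T_{210}-(1+u)T_{220}]}{2+u}-4T_{110},\\
c_2^{\rm box}&=4(1+u)\Big[T_{121}+2T_{231}-2T_{232}-\frac{2T_{222}}{2+u}\Big],\\
c_3^{\rm box}&=\frac{4[T_{210}+(1+u)T_{220}]-2g_2}{2+u}
+\frac{4g_1-8T_{110}}{1+u}-8T_{120}.
\end{aligned}
\label{cbox}
\end{equation}

\paragraph{The sum.}
All integrals, and the value of each graph, are listed in the Appendix.
Inserting $\delta Z\,c^{(0)}+c^{\rm self}+c^{\rm vert}+c^{\rm box}$ in
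(\ref{proj}) we obtain
\begin{align}
F_{00}(u)&=\frac{4}{3u^2(2-u)}
\left[\frac{(1+u)(3+4u-9u^2)}{1+2u}\,A-(3+u)B\right],\label{F00}\\
F_{22}(u)&=\frac{4}{u(4-u^2)}
\left[3B-\frac{(1+u)(3+8u-5u^2-3u^3)}{(1-u)(1+2u)}\,A\right],\label{F22}\\
F_{20}(u)&=\frac{4}{u^2(4-u^2)}
\left[\frac{6-7u-6u^2-2u^3}{1-u}\,A-(6+11u+u^2)B\right]
+\frac{12\,C}{u(1-u)} .\label{F20}
\end{align}
Together with (\ref{dN}) these formulae give every coefficient in
(\ref{series}).

We shall also need the coefficient $K_s$ which matches the renormalization group
invariant density $m\bar QQ$ onto the same $^3P_0$ operator, normalized to one
at tree level. The tree trace is $q\dt\eta$. The vertex graph is obtained from
the box by removing the photons and the middle propagator. Its part linear in
$q$ is
\begin{equation}
\int_\ell\frac{1}{D(\ell+p)}\Big[\frac{4q\dt\eta}{(-\ell^2)^{1+u}}
-\frac{8(1+u)(\ell\dt q)(\ell\dt\eta)}{(-\ell^2)^{3+u}}\Big]
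=\Big(\frac{4a_0}u+\frac{4g_2}{2+u}\Big)q\dt\eta .
\end{equation}
Adding $\delta Z-\delta m$ to the coefficient of $q\dt\eta$ gives
\begin{equation}
F_s(u)=-\frac{4(1+u)(1-3u)}{(1-u)(2-u)(1+2u)}\,A .
\label{Fs}
\end{equation}

\section{Gauge invariance and known limits explicitly tested}

Under $e\to k_1$ the last two structures in (\ref{vertex}) vanish. On the quark
spinor $\s k_1=1-\s r$, so by (\ref{f01}) the first two give
$\Sigma(r)-\delta m$. This is the Ward identity, and it holds for all $u$ and
$w$.

The low orders follow from the expansions (\ref{logs}). With $L=\ln2$ and
$\zeta_k=\zeta(k)$,
\begin{equation}
\begin{aligned}
F_{00}={}&3\zeta_2-\tfrac{14}3+\big(1+\tfrac52\zeta_2+\tfrac72\zeta_3\big)u
+\big(\tfrac{135}8\zeta_4+\tfrac{35}{12}\zeta_3-\tfrac{97}{12}\zeta_2
-\tfrac{37}6\big)u^2+\cdots,\\
F_{22}={}&-8-\big(1+\tfrac92\zeta_2\big)u
-\big(9+16\zeta_2+\tfrac{21}4\zeta_3\big)u^2+\cdots,\\
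F_{20}={}&4+9\zeta_2-24L
+\big(\tfrac{21}2\zeta_3-\tfrac32\zeta_2-24L+24L^2\big)u\\
&+\big(1-\tfrac{25}4\zeta_2-\tfrac{31}4\zeta_3+\tfrac{405}8\zeta_4
-24L+24L^2-16L^3-12L\zeta_2\big)u^2+\cdots .
\end{aligned}
\label{taylor}
\end{equation}
The poles of the separate graphs at $u=0$ have cancelled. The one loop
coefficient is $d_0$, and the two loop coefficient of $C_FT_Fn_l$, with
$T_F=\frac12$, is $-d_1/3$. They are shown in Table~1. All six entries agree
exactly with Eqs.~(7), (8) and (12)--(14) of Ref.~\cite{Sang}.

\begin{table}[ht]
\caption{One and two loop terms obtained from (\ref{taylor})}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline & $d_0$ & $-d_1/3$\\ \hline
$K_{00}$ & $\frac{\pi^2}8-\frac76$ & $\frac1{432}(244-45\pi^2-126\zeta_3)$\\
$K_{22}$ & $-2$ & $\frac{43}{36}+\frac{\pi^2}{16}$\\
$K_{20}$ & $\frac{3\pi^2}8-6L+1$ &
$-\frac78\zeta_3-\frac{3\pi^2}{16}-2L^2+\frac{16}3L-\frac59$\\ \hline
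\end{tabular}
\end{center}
\end{table}

For $K_s$, Eq.~(\ref{Fs}) gives $d_0=-\frac12$, $d_1=\frac5{12}$ and
$d_2=\frac{73}{36}-\frac{\pi^2}3$. The corresponding terms are $-\frac23a_s$,
$-0.0925926\,n_la_s^2$ and $-0.0467441\,n_l^2a_s^3$. They agree with the two and
three loop results of Refs.~\cite{Kn,Eg}.

The high orders are governed by the poles nearest to the origin. At $u=-\frac12$
the function $F_{20}$ is regular, while $F_{00}$, $F_{22}$ and $F_s$ all behave
as $-\frac83/(1+2u)$. At $u=\frac12$ one has $\delta m\simeq4/(1-2u)$ and
\begin{equation}
F\simeq\xi\,\delta m,\qquad
\xi_{00}=\frac{11}{12},\quad\xi_{22}=-\frac{43}{20},\quad
\xi_{20}=\frac45,\quad\xi_s=\frac14 .
\label{xi}
\end{equation}

These residues come from soft gluons and can be tested with the Schr\"odinger
equation. To first order, a potential $U$ changes the zero energy $P$ wave at
the origin by
\begin{equation}
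\frac{\delta R'}{R'}=-\frac m3\int_0^\infty r\,U(r)\,dr .
\label{born}
\end{equation}
For the modified Coulomb potential this is
$\frac14C_Fa_s\cdot\frac83\int dk\,k^{-2-2u}$. Its lower end reproduces the pole
at $u=-\frac12$.

For the pole at $u=\frac12$, let $V(r)$ be the soft gluon part of the static
potential. It shifts the pole mass by $\delta m=-V(0)/2$ \cite{PS}. It also
generates the fine structure potential
\begin{equation}
U=\frac{3V'}{2m^2r}\,\vec L\dt\vec S
+\frac1{12m^2}\Big(\frac{V'}r-V''\Big)S_{12},
\end{equation}
for which (\ref{born}) gives $-(\vec L\dt\vec S+S_{12}/9)\,\delta m/m$. The pair
$(\vec L\dt\vec S,S_{12})$ equals $(1,-\frac25)$ for $J=2$ and $(-2,-4)$ for
$J=0$. This contributes $-\frac{17}5$ to $\xi_{22}-\xi_{00}$. In addition, $V$
shifts $v^2$ at the origin by $2\delta m/m$. The tree amplitudes for $J=2$ and
$J=0$ carry the factors $1-v^2$ and $1-\frac76v^2$ \cite{MW,BMV}, so this
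contributes $+\frac13$. The total is $-\frac{46}{15}$, in agreement with
(\ref{xi}).

\section{Results and discussion}

The first new terms are the three loop ones, $C_Fd_2\,n_l^2a_s^3/36$. From
(\ref{dN}) and (\ref{taylor}),
\begin{equation}
\begin{aligned}
d_2^{\,00}&=-\frac{593}{108}+\frac{\pi^2}{48}+\frac{35}8\zeta_3
+\frac{3\pi^4}{32},\\
d_2^{\,22}&=-\frac{98}9-\frac{47\pi^2}{24}-\frac{21}8\zeta_3,\\
d_2^{\,20}&=\frac{59}{18}+\frac{5\pi^2}{16}+\frac{39}8\zeta_3+\frac{9\pi^4}{32}
-\Big(\frac{146}3+\pi^2\Big)L+32L^2-8L^3 .
\end{aligned}
\end{equation}
Values through four loops are given in Table~2. The poles at $u=\pm\frac12$
imply
\begin{equation}
d_N=2^NN!\Big[\xi\,e^{5/6}-\tfrac23(-1)^NK^{(0)}e^{-5/6}+O(2^{-N})\Big].
\end{equation}
The smallness of the one loop correction to the scalar amplitude is therefore
accidental.

\begin{table}[ht]
\caption{Coefficients in (\ref{series}). The row $m/\bar m$ is taken from
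\cite{BB95}, and ${\cal K}$ is defined in (\ref{width}).}
\begin{center}
\begin{tabular}{|c|r|r|r|r|}
\hline & $d_0$ & $d_1$ & $d_2$ & $d_3$\\ \hline
$K_{00}$ & $0.067$ & $2.442$ & $9.106$ & $97.04$\\
$K_{22}$ & $-2.000$ & $-5.434$ & $-33.372$ & $-196.87$\\
$K_{20}$ & $0.542$ & $2.166$ & $11.754$ & $80.45$\\ \hline
$K_s$ & $-0.500$ & $0.417$ & $-1.262$ & $28.24$\\
$m/\bar m$ & $1.000$ & $4.686$ & $17.623$ & $109.86$\\
${\cal K}$ & $-0.100$ & $-1.099$ & $-1.380$ & $-4.43$\\ \hline
\end{tabular}
\end{center}
\end{table}

A pole at $u=u_0>0$, an infrared renormalon, makes the sum of the series
ambiguous at order $(\Lambda/m)^{2u_0}$, where $\Lambda$ is the QCD scale. By
(\ref{xi}), the relative ambiguity of the short distance factor in ${\cal R}$ is
$2|\xi_{22}-\xi_{00}|=92/15$ times that of the pole mass. For a mass ambiguity
of $0.1$ GeV and $m=1.5$ GeV this is about $40\%$. Section 4 shows that it comes
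mostly from the fine structure forces, so it must be compensated mostly by
$R_2'/R_0'$. Setting $R_2'=R_0'$ in the $\MS$ scheme leaves it uncompensated.
This weakens the comparison of the two loop ${\cal R}$ with experiment, although
it does not by itself explain the measured value.

For the scalar meson the ambiguity can be removed. We eliminate $R_0'$ in favor
of
\begin{equation}
\Phi=\langle0|\,m\bar QQ\,|\chi_{Q0}\rangle ,
\end{equation}
where the state has mass $M$ and relativistic normalization. At tree level the
ratio of the two photon amplitude to $\Phi$, for a $J=0$ pair of energy $2E$, is
\begin{equation}
\frac{4\pi\alpha e_Q^2}{E^2}\,\frac{{\rm artanh}\,\beta}{\beta}
=\frac{4\pi\alpha e_Q^2}{E^2}\Big[\Big(\frac Em\Big)^{2/3}+O(\beta^4)\Big],
\qquad\beta^2=1-\frac{m^2}{E^2}.
\label{tree}
\end{equation}
This standard expression is derived in the Appendix. In a meson to vacuum matrix
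element the total energy $2E$ becomes $M$, as in the Gremm--Kapustin relation
\cite{GK}. The width is the squared amplitude divided by $16\pi M$. With the
$\MS$ mass $\bar m=\bar m(\bar m)$ it reads
\begin{equation}
\Gamma_0=\frac{16\pi\alpha^2e_Q^4\,|\Phi|^2}{M^5}
\Big(\frac M{2\bar m}\Big)^{4/3}|{\cal K}|^2,\qquad
{\cal K}=\frac{K_{00}}{K_s}\Big(\frac{\bar m}m\Big)^{2/3}.
\label{width}
\end{equation}
This includes the two quark correction of order $v^2$. It omits terms of order
$\alpha_sv^2$ and $v^4$. It also omits the operator with an explicit
chromoelectric field, which is formally of relative order $v^2$ \cite{MW,BMV}.

The power $2/3$ is fixed by the tree graph. At highest degree in $n_l$ the
corrections to the three factors of ${\cal K}$ add. They are generated by
$H=F_{00}-F_s-\frac23\delta m$, together with the $\MS$ subtraction of the mass.
That subtraction removes the pole at $u=0$ from the Borel transform and adds no
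other singularity \cite{BB94}. Equations (\ref{dm}), (\ref{F00}) and (\ref{Fs})
combine into
\begin{equation}
H(u)=\frac{4(3+u)}{3u^2(2-u)}
\left[\frac{\Gamma(1+u)\Gamma(2-2u)}{\Gamma(2-u)}
-\frac{\Gamma(1+\frac u2)\Gamma(1-u)}{\Gamma(1-\frac u2)}\right].
\label{H}
\end{equation}
This function is regular at $u=\pm\frac12$. It is also regular at $u=1$, since
both terms in the bracket have the pole part $1/[2(1-u)]$. The first pole on the
positive axis is at $u=\frac32$. The pole at $u=-1$ comes from the mass
conversion and is Borel summable. In this class of terms the ambiguity of the
scalar width thus falls from $\Lambda/m$ to $\Lambda^3/m^3$. The cancellation
at $u=1$ does not imply that the chromoelectric matrix element vanishes.

The complete two loop series also improves. We use $K_{00}$ from \cite{Sang} and
$K_s$ from \cite{Kn}, singlet graphs included, and
$m/\bar m=1+\frac43a_s+(13.443-1.041\,n_l)a_s^2$ \cite{Gray}. For charm
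($n_l=3$), with the NRQCD scale equal to $m$,
\begin{equation}
\begin{aligned}
K_{00}&=1+0.089\,a_s-(23.75-0.79\,i)\,a_s^2+\cdots,\\
{\cal K}&=1-0.133\,a_s+(0.32-0.26\,i)\,a_s^2+\cdots .
\end{aligned}
\label{two}
\end{equation}
The NRQCD scale cancels in ${\cal K}$.

A customary estimate of the higher orders replaces $-n_l/6$ in (\ref{series}) by
$(11-\frac23n_l)/4$ \cite{BG,BB95}. For $a_s=0.12$ the three and four loop terms
are then $0.11$ and $0.31$ in $K_{00}$, against $-0.016$ and $-0.014$ in
${\cal K}$. This replacement is only a heuristic guide to the size of the
running coupling effects. At two loops it gives $7.3$ and $-3.3$ in place of the
coefficients in (\ref{two}). Large two loop terms unrelated to the running
coupling are known for $S$ waves as well \cite{Maxia}.

With $M=3.415$ GeV, $\bar m=1.27$ GeV, $a_s=0.12$ and the two loop ${\cal K}$,
Eq.~(\ref{width}) becomes
\begin{equation}
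\Gamma(\chi_{c0}\to2\gamma)\simeq1.65\ {\rm keV}\times
\Big(\frac{|\Phi|}{1\ {\rm GeV}^3}\Big)^2 .
\end{equation}
No model wave function or fitted constituent mass enters. The measured width
\cite{BES} corresponds to $|\Phi|\simeq1.1$ GeV$^3$, up to the relativistic
terms omitted in (\ref{width}), which we have not estimated. Since $\Phi$
follows from a two point function, a lattice calculation could test the relation
directly and so determine the size of those terms.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

All $t$ integrals are Euler Beta functions ${\sf B}$:
\begin{equation}
\begin{aligned}
\int_0^1dt\,t^{u+j}\Delta_0^{-u-l}&={\sf B}(1+u+j,\,1-2u-2l),\\
\int_0^1dt\,t^{u+j}\Delta_2^{-u-l}&=\tfrac12{\sf B}\big(\tfrac{1+u+j}2,\,1-u-l\big).
\end{aligned}
\label{beta}
\end{equation}
The first line is $a_j$ for $l=0$ and $g_j$ for $l=1$. The second is $b_j(2)$
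for $l=0$, and we call it $h_j$ for $l=1$. At $w=2$,
\begin{equation}
\begin{gathered}
a_{-1}=\frac Au,\quad a_0=\frac A{1-u},\quad a_1=\frac{1+u}{2-u}\,a_0,\quad
g_0=-\frac A{2(1+2u)},\quad g_{j+1}=\frac{1+u+j}{j-u}\,g_j,\\
b_{-1}=\frac Bu,\quad b_0=\frac C{1-u},\quad b_1=\frac B{2-u},\\
h_0=-\frac C{2u},\quad h_1=-\frac B{2u},\quad
h_{j+2}=\frac{1+u+j}{1-u+j}\,h_j .
\end{gathered}
\end{equation}
The derivatives are $b_j'(2)=-u(h_{j+1}-h_{j+2})$ and
$b_j'(0)=-u(g_{j+1}-g_{j+2})$.

The self energy contribution (\ref{cself}) is then
\begin{equation}
\begin{aligned}
c_1^{\rm self}&=-\frac{6A}{u(2-u)}+\frac{4C}{u(1-u)},\\
c_2^{\rm self}&=\frac{6A+(5-2u)B}{u(2-u)}-\frac{2(3+u)C}{u(1-u)},\\
c_3^{\rm self}&=\frac{3A+B}{u(2-u)}-\frac{2C}{u(1-u)}.
\end{aligned}
\end{equation}
The middle entry of (\ref{cvert}) equals
$\frac2u(a_{-1}-a_0-a_1-b_{-1}+2b_0)-2h_0+6h_1-6h_2+2h_3$. Hence
\begin{equation}
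\begin{aligned}
c_1^{\rm vert}&=\frac{6A-2B}{u(2-u)}+\frac{2A-6C}{u(1-u)},\\
c_2^{\rm vert}&=\frac{2(2-6u+u^2)A}{u^2(1-u)(2-u)}
-\frac{2(2+3u-u^2)B}{u^2(2-u)}+\frac{2(4+u)C}{u(1-u)},\\
c_3^{\rm vert}&=-\frac{2(A-C)}{u(1-u)}.
\end{aligned}
\end{equation}

For the box, integration by parts in $z$ gives
\begin{equation}
2(u+\nu-1)T_{i\nu l}=l\,T_{i-1,\nu-1,l-1}
+\int_0^1dt\,t^{u+i-1}\big[\delta_{l0}\Delta_0^{1-u-\nu}
-(1-t)^l\Delta_2^{1-u-\nu}\big].
\end{equation}
With (\ref{beta}) this yields
\begin{equation}
\begin{gathered}
T_{110}=\frac{A-C}{2u(1-u)},\qquad
T_{210}=\frac1{2u(2-u)}\Big[\frac{1+u}{1-u}A-B\Big],\\
T_{120}=\frac1{4(1+u)}\Big[\frac Cu-\frac A{1+2u}\Big],\qquad
T_{220}=\frac1{4u}\Big[\frac A{1+2u}+\frac B{1+u}\Big],\\
4(1+u)T_{121}=\frac{C-B}u+\frac{A-B}{u^2},\\
2(1+u)T_{222}=\frac{(1+3u)B}{u^2(2-u)}-\frac{(1-2u)A}{u^2(1-u)(2-u)}
-\frac{(2+u)C}{u(1-u)},\\
8(1+u)(T_{231}-T_{232})=\frac{2+4u+u^2}{u^2(2+u)}\Big[B-\frac A{1+2u}\Big]
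-\frac Cu .
\end{gathered}
\end{equation}
Equation (\ref{cbox}) becomes
\begin{equation}
\begin{aligned}
c_1^{\rm box}&=\frac{2(1+u)(7-u)A}{(1-u)(4-u^2)(1+2u)}
-\frac{2(4-u)B}{u(4-u^2)}-\frac{2(A-C)}{u(1-u)},\\
c_2^{\rm box}&=\frac{(1+u)A}{u(2+u)(1+2u)}+\frac{4(1-2u)A}{u^2(1-u)(4-u^2)}
-\frac{(4+10u+u^2)B}{u^2(4-u^2)}+\frac{4C}{u(1-u)},\\
c_3^{\rm box}&=\frac{(1+u)A}{(1-u)(4-u^2)}-\frac B{4-u^2}
-\frac{2(A-C)}{u(1-u)}.
\end{aligned}
\end{equation}

The Taylor coefficients of any order follow from
\begin{equation}
\begin{aligned}
\ln A&=\sum_{k\ge2}\frac{\zeta_ku^k}k\big[2^k+(-1)^k-1\big],\\
\ln B&=\sum_{k\ge2}\frac{\zeta_ku^k}k\big[1+((-1)^k-1)2^{-k}\big],\\
\ln C&=-2Lu+\sum_{k\ge2}\frac{\zeta_ku^k}k\big[1+((-1)^k-1)(1-2^{-k})\big].
\end{aligned}
\label{logs}
\end{equation}

Finally we derive (\ref{tree}), restoring $m$ and keeping $q$ exactly. Let
$P=(E,\vec0)$ and $|\vec q\,|=\beta E$, and let $x$ be the cosine of the angle
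between $\vec q$ and $\hat z$. The $J=0$ pair is described by the average over
the directions of $\vec q$ with
\begin{equation}
\Pi_0=(\s P+\s q+m)(\s P-\s q-m)=2(\vec q^{\,2}-m\s q+\s q\s P).
\end{equation}
The internal momentum is $r=q+En$, and $m^2-r^2=2E^2(1+\beta x)$. For $e^2=-1$
the azimuthal average gives
\begin{equation}
\frac{{\rm Tr}[\s e(\s r+m)\s e\,\Pi_0]}{(r^2-m^2)\,{\rm Tr}\,\Pi_0}
=-\frac{m\,[x/\beta-1+x^2]}{2E^2(1+\beta x)}
=\frac m{2E^2}\Big[\frac1{1+\beta x}-\frac x\beta\Big].
\end{equation}
The trace of $\Pi_0$ represents $\bar QQ$. Averaging over $x$, adding the
crossed graph and multiplying by $4\pi\alpha e_Q^2/m$ gives (\ref{tree}). The
same angular integral appears in Eq.~(3.8) of Ref.~\cite{FHTZ} when the quark
and photon energies there are set equal.

\end{document}
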